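\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Eo}{\mathcal{E}_0}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A convex minimum principle for Nelson's two-slit process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavon proposed to obtain Nelson's {\em two-slit process} from the {\em one-slit process} through a stochastic differential game with an indefinite action. We replace the game by the minimization of a nonnegative convex functional of the law of the paths. The functional depends on the reference process and on a time scale $\e$, and no equation of motion is imposed on the competitors. Minimizers exist, and the diffusion attached to any of them converges to the two-slit process as $\e\to0$. Its relative entropy on path space with respect to that process is of exact order $\e^2$. The convergence holds in every dimension, whenever the reference and the limit come from smooth, node-free solutions of one Schr\"odinger equation with suitable growth at infinity.
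\end{abstract}

\section{Introduction}

Particles that have crossed a screen with two slits build up fringes on a second screen. Nelson \cite{N} showed that this pattern is the one-time density of an ordinary diffusion, the two-slit process. To write that process down, however, he first had to solve the Schr\"odinger equation.

Pavon \cite{P} asked for a variational mechanism that produces the two-slit process from the undisturbed beam and the density at the screen. Following his work on wave function collapse \cite{P1,P2}, he used a game based on the Guerra--Morato action \cite{GM}. His argument assumes that the optimality equations can be solved. It also leaves out a boundary term, and we shall see that the two-slit process is not a stationary point of his functional under his boundary conditions.

The other variational descriptions that we know are of two kinds. Hamilton-type principles \cite{Y,GM,vR,CP,Mo} need data at both ends of the time interval. The convex duality of Brenier \cite{B}, developed for quantum fluids by Vorotnikov \cite{V}, treats the initial value problem, but its primal problem has the equation of motion as a constraint.

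In this note we give a convex minimum principle which uses only the reference process and the data at the screen. We prove that the Schr\"odinger evolution emerges from it when a time scale $\e$ tends to zero, and we find the exact rate (Theorem \ref{main} and Corollary \ref{slit}).

Several ingredients are borrowed. Minimizing an exponentially discounted sum of inertia and energy is De Giorgi's idea for wave equations \cite{DG}. His conjecture was proved by Serra and Tilli \cite{ST1,ST2}, from whom we take the use of time reparametrizations; see \cite{S} for a finite horizon. Laws on paths as unknowns go back to \cite{B0}. A delayed velocity replaces the acceleration in the stepwise scheme of \cite{BKS}, and relative energies for quantum fluids are used in \cite{GLT,BGL}. To our knowledge, the functional below, its application to stochastic mechanics and the two-sided error estimate are new.

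\section{Elements of stochastic mechanics}

We take $\hbar=m=1$. Fix $T>0$ and a compact interval $\mathcal I$ containing $[0,T]$ in its interior, and write $\jb{x}=(1+|x|^2)^{1/2}$. A smooth function or field $f$ on $\R^n\times\mathcal I$ is {\em of order $k$} if $|\partial_t^j\partial_x^\alpha f|\le C_{j\alpha}\jb{x}^{k-|\alpha|}$ for all $j,\alpha$. Let $V$ be real. We call a solution of
\begin{equation}\label{schr}
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi
\end{equation}
{\em regular} if it is smooth and has no zeros, $\nabla\psi/\psi$ is of order $1$, and $\rho=|\psi|^2$ is a probability density with finite second moment. The osmotic velocity $u$, the current velocity $v$ and the quantum potential $Q$ are defined by
\[
u+iv=\nabla\psi/\psi,\qquad Q=-\tfrac12\left(|u|^2+\dv u\right).
\]
Then $Q$ is of order $2$, and the Madelung equations hold:
\begin{equation}\label{mad}
\partial_t\rho+\dv(\rho v)=0,\qquad (\partial_t+v\cdot\nabla)v=-\nabla(V+Q).
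\end{equation}

More generally, let $(\mu_t)$ be a weakly continuous curve of probability measures which solves the continuity equation with velocity $v$. Suppose that $\nabla\mu_t=2u\mu_t$ for a.e.\ $t$, and that $\int_0^T\!\int(|u|^2+|v|^2)\,d\mu_t\,dt<\infty$. Then
\begin{equation}\label{sde}
dx=(v+u)\,dt+dw,
\end{equation}
with $w$ a standard Wiener process, has a weak solution with marginals $\mu_t$. This is Carlen's theorem \cite{C}. In the stated generality it follows from \cite[Theorem 2.5]{T}, applied to the Fokker--Planck equation with drift $v+u$. When $(\rho,v)$ comes from $\psi$, the solution is the {\em Nelson process} of $\psi$.

From now on $\psi_r$ and $\psi^*$ are two regular solutions of the same equation (\ref{schr}), and their fields carry the same labels. Let $P^*$ be the law on $C([0,T];\R^n)$ of the Nelson process of $\psi^*$. Its drift is Lipschitz. For the law $P$ of a solution of (\ref{sde}) as above, Girsanov's theorem \cite{F,LS} therefore gives the relative entropy
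\begin{equation}\label{gir}
H(P|P^*)=H(\mu_0|\rho^*_0)+\frac12\int_0^T\!\!\int|v-v^*+u-u^*|^2\,d\mu_t\,dt .
\end{equation}

For a probability measure $\mu$ and a smooth vector field $h$, put
\[
I(\mu|h)=\sup_{\xi\in C_c^\infty}\int\left(-\tfrac12\dv\xi-h\cdot\xi-\tfrac12|\xi|^2\right)d\mu .
\]
This is convex and weakly lower semicontinuous in $\mu$. By the Riesz theorem, it is finite exactly when $\mu$ has a density $\rho\in W^{1,1}_{\rm loc}$ with $\nabla\rho=2u\rho$ and $u-h\in L^2(\mu)$. In that case $I(\mu|h)=\frac12\int|u-h|^2d\mu$.

Let $X_{t,s}$ be the flow of $v^*$ from time $s$ to time $t$, and set
\begin{gather*}
D=\partial_t+v^*\cdot\nabla,\qquad B=\nabla v^*,\qquad L=\sup\|B\|,\\
\Phi=Q^*-Q_r,\qquad F=\nabla\Phi .
\end{gather*}
The matrix $B$ is symmetric. The matrices $B$, $DB$, $\nabla F$ are bounded, and $|F|+|DF|\le C\jb{x}$.

\begin{lemma}\label{fisher}
Let $\mu$ have finite second moment. Then
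\begin{align}
I(\mu|u_r(\cdot,t))&=I(\mu|u^*(\cdot,t))+\int\Phi(\cdot,t)\,d\mu,\label{shift}\\
I((X_{t,s})_\#\mu|u^*(\cdot,t))&\le e^{2L|t-s|}\,I(\mu|u^*(\cdot,s)).\label{transp}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{shift}), expand the squares and use $\int u\cdot h\,d\mu=-\frac12\int\dv h\,d\mu$ with $h=u^*-u_r$. For (\ref{transp}), write $\mu=f\rho^*_s$, so that $I(\mu|u^*(\cdot,s))=\frac18\int|\nabla f|^2f^{-1}\rho_s^*\,dx$. The map $X_{t,s}$ sends $\rho^*_s$ to $\rho^*_t$, hence it sends $\mu$ to $(f\circ X_{s,t})\rho^*_t$. Finally, $\|\nabla X_{s,t}\|\le e^{L|t-s|}$.
\end{proof}

\section{The two-slit process and Pavon's game}

Here $n=1$ and $V=0$. The beam leaves the source at time $-T_0\le0$ and meets the screen at time $0$. The one-slit process belongs to
\begin{equation}\label{one}
\psi_r(x,t)=c_r(t)\exp\left(-\frac{x^2}{2(\lambda_r+i(t+T_0))}\right),\qquad\lambda_r>0 .
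\end{equation}
For slits at $\pm a$, with $a,\lambda>0$, and for $\kappa\ge0$, consider the normalized state proportional to
\[
e^{i\kappa x^2/2}\left(e^{-(x-a)^2/2\lambda}+e^{-(x+a)^2/2\lambda}\right).
\]
With $\alpha=\lambda^{-1}-i\kappa$ and $\zeta(t)=a/(\lambda(1+i\alpha t))$, its evolution is
\begin{equation}\label{two}
\psi^*(x,t)=c^*(t)\exp\left(-\frac{\alpha x^2}{2(1+i\alpha t)}\right)\cosh(\zeta(t)x).
\end{equation}
The case $\kappa=0$ is Nelson's two-slit process. The case $\kappa=T_0/(\lambda_r^2+T_0^2)$ keeps the phase of the incoming beam.

We have $\operatorname{Re}\zeta>0$ as long as $1+\kappa t>0$. For such $t$, $\cosh(\zeta x)$ has no real zeros, and $\tanh(\zeta x)\mp1$ decays exponentially with all its derivatives as $x\to\pm\infty$. Hence (\ref{one}) and (\ref{two}) are regular for every $T$.

Up to an additive constant, the functional of \cite{P} is
\[
\mathcal G=\frac12\int_{-T_0}^0\!\int\left((v-v_r)^2-(u-u_r)^2\right)\rho\,dx\,dt ,
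\]
and only the density at time $0$ is prescribed. The Lagrange functional used there contains a term at time $-T_0$ which is not constant on this class. The next statement shows that the term matters.

\begin{proposition}
If $T_0>0$, Nelson's two-slit process is not a stationary point of $\mathcal G$ among the processes with the same density at time $0$.
\end{proposition}

\begin{proof}
Let $S_r$ be the phase of $\psi_r$. It satisfies $\partial_tS_r+\frac12v_r^2+Q_r=0$ and is constant in $x$ at time $-T_0$. Expanding the squares and integrating by parts gives $\mathcal G=\frac12\iint(v^2-u^2)\rho+{\rm const}$ on the class considered.

Let $k=\int|\partial_x\psi^*|^2dx>0$. Since $\psi^*$ is free and is real at time $0$, we have $\int(u^{*2}+v^{*2})\rho^*dx=k$ and $\int xv^*\rho^*dx=kt$. Dilate the flow by $x\mapsto(1+\delta g(t))x$, where $g(0)=0$. The velocities at the image point are $(1+\delta g)v^*+\delta g'x$ and $u^*/(1+\delta g)$. The derivative of $\mathcal G$ at $\delta=0$ is therefore
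\[
\int_{-T_0}^0k\,(g+tg')\,dt=kT_0\,g(-T_0),
\]
which need not vanish.
\end{proof}

\section{A convex variational principle}

We return to general $n$ and $V$. The data at the screen are a probability density $\rho_0$, with finite second moment and $I(\rho_0|0)<\infty$, and a continuous field $v_0$ of at most linear growth. The natural choice is $v_0=v_r(\cdot,0)$. The condition of zero phase in \cite{P} corresponds to $v_0=0$.

A {\em flow} is a probability law $\pi$ on $C([0,T];\R^n)$ under which the path $\gamma$ belongs to $H^1$ and $\gamma(0)$ has density $\rho_0$. We write $E$ for its expectation and $\mu_t$ for the law of $\gamma(t)$. The paths may cross, the densities may vanish, and the velocity need not be a gradient.

Let $A=(\partial_t+v_r\cdot\nabla)v_r$ be the acceleration field of the reference. For $0<\e\le1$, attach to each path the {\em predicted velocity} $p$, defined by
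\begin{equation}\label{pred}
p'=\frac{\gamma'-p}{\e}+A(\gamma,t),\qquad p(0)=v_0(\gamma(0)).
\end{equation}
Thus $p$ averages the recent velocity of the path and updates it with the reference acceleration. Our problem is to minimize over all flows
\begin{equation}\label{J}
J_\e(\pi)=\int_0^Te^{-t/\e}\Big(E|\gamma'-p|^2+I(\mu_t|u_r(\cdot,t))\Big)\,dt .
\end{equation}
The second term is the osmotic term of $\mathcal G$ with the opposite sign. If $(\rho_0,v_0)$ are the data of the reference itself, then the integral curves of $v_r$ have cost zero. Neither $V$ nor $\psi^*$ appears in (\ref{J}).

\begin{proposition}\label{exist}
The functional $J_\e$ is nonnegative and convex, and it has a minimizer. Every minimizer satisfies $E\int_0^T|\gamma'|^2dt<\infty$.
\end{proposition}

\begin{proof}
The first term of $J_\e$ is linear in $\pi$ and the second is convex. Constant paths have finite cost. With $d=\gamma'-p$, we have $\gamma'=p+d$ and $p'=d/\e+A(\gamma,t)$. Gronwall's lemma gives
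\[
\|\gamma\|_{H^1}+\sup|p|\le C_\e\left(\jb{\gamma(0)}+\|d\|_{L^2}\right).
\]
This proves the last assertion and shows that minimizing sequences are tight.

The function $p-\gamma/\e$ solves a linear equation whose forcing contains $\gamma$ but not $\gamma'$. So $p$ depends continuously on $\gamma$ in the uniform norm. It follows that $\int e^{-t/\e}|\gamma'-p|^2dt$, set equal to $+\infty$ outside $H^1$, is lower semicontinuous in $\gamma$. The second term of $J_\e$ is lower semicontinuous by Fatou's lemma. Hence any weak limit point of a minimizing sequence is a minimizer.
\end{proof}

Fix a minimizer $\pi$, and let $v(x,t)=E[\gamma'(t)\,|\,\gamma(t)=x]$. The pair $(\mu_t,v)$ satisfies the hypotheses stated before (\ref{sde}). We denote by $P_\e$ the law of the resulting diffusion.

To compare $\pi$ with $\psi^*$, evaluate all fields at $(\gamma(t),t)$ and put
\[
z=\gamma'-v^*,\qquad b=p-v^*,\qquad d=z-b,\qquad W(t)=I(\mu_t|u^*(\cdot,t)).
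\]
By (\ref{mad}), $A-Dv^*=F$. Hence (\ref{pred}) and (\ref{shift}) give, for every flow of finite cost,
\begin{equation}\label{b}
b'=\frac d\e+F-Bz,\qquad J_\e=\int_0^Te^{-t/\e}\left(E|d|^2+W+E\Phi\right)dt .
\end{equation}
We also need the adjoint variables
\[
q(t)=\frac1\e\int_t^Te^{-2(s-t)/\e}d(s)\,ds,\qquad m=d-q .
\]
Since $2q-\e q'=d$ and $q(T)=0$, every $\sigma\in H^1$ with $\sigma(0)=0$ satisfies
\begin{equation}\label{adj}
\int_0^Td\cdot\sigma\,dt=\int_0^Tq\cdot(\e\sigma'+2\sigma)\,dt .
\end{equation}
For a smooth function $\chi$ on $[0,T]$, define
\[
\Lambda(\chi)=\int_0^T\Big((\chi'+2L\chi)W+E(\chi\mathcal A+\chi'\mathcal B)\Big)\,dt,
\]
where
\begin{align*}
\mathcal A&=-\tfrac2\e\left(|d|^2+m\cdot b\right)-F\cdot(2q+z)+r,\\
\mathcal B&=-|d|^2-2m\cdot b-2\e\,q\cdot F,\\
r&=2m\cdot Bz-2\e\,q\cdot\left(DF-(DB+B^2)z\right).
\end{align*}

\begin{lemma}[Optimality condition]\label{opt}
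If $\chi\ge0$ and $\chi(0)=0$, then $\Lambda(\chi)\ge0$.
\end{lemma}

\begin{proof}
We slow the paths down relative to the flow of $v^*$. Put $g(s)=e^{s/\e}\chi(s)$ and $\theta(s)=s+\delta g(s)$, with $\delta\ge0$ small. Define new paths on $[0,\theta(T)]\supset[0,T]$ by
\[
\gamma^\delta(\theta(s))=X_{\theta(s),s}(\gamma(s)).
\]
Their restrictions to $[0,T]$ form a flow. Let $M(s)=\nabla X_{\theta(s),s}(\gamma(s))$. By the chain rule, the new value of $z$ at time $\theta(s)$ is $Mz(s)/\theta'(s)$. By (\ref{b}), the new value $b_\delta(s)$ of $b$ at time $\theta(s)$ solves
\begin{equation}\label{bd}
b_\delta'=\frac{Mz-\theta'b_\delta}{\e}+\theta'F-BMz,\qquad b_\delta(0)=b(0),
\end{equation}
with $F$ and $B$ evaluated at $(\gamma^\delta(\theta),\theta)$.

We extend the two nonnegative terms of the cost in (\ref{b}) to $[0,\theta(T)]$, substitute $t=\theta(s)$, and use (\ref{transp}). The new cost is then at most $j_1+j_2+j_3$, where
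\begin{align*}
j_1(\delta)&=E\int_0^Te^{-\theta/\e}\,\theta'\,\left|Mz/\theta'-b_\delta\right|^2ds,\\
j_2(\delta)&=\int_0^Te^{-\theta/\e}\,\theta'\,e^{2L\delta g}\,W\,ds,\\
j_3(\delta)&=E\int_0^Te^{-t/\e}\,\Phi(\gamma^\delta(t),t)\,dt .
\end{align*}
At $\delta=0$ this sum equals $J_\e(\pi)$. Its right derivative at $0$ is therefore nonnegative. We may differentiate under the expectations, because for fixed $\e$ and $\chi$ the pathwise difference quotients are bounded by a multiple of $\jb{\gamma(0)}^2+|b(0)|^2+\int|z|^2$.

Clearly $j_2'(0)=\int(\chi'+2L\chi)W$. Next,
\[
\Phi(\gamma^\delta(t),t)-\Phi(\gamma(t),t)=-\int_{\theta^{-1}(t)}^tF(X_{t,s}(\gamma(s)),t)\cdot\nabla X_{t,s}(\gamma(s))\,z(s)\,ds ,
\]
so Fubini's theorem gives $j_3'(0)=-E\int\chi F\cdot z$.

For $j_1$, note that $\partial_\delta M=gB$, $\partial_\delta F=gDF$ and $\partial_\delta B=gDB$ at $\delta=0$. Write $\partial_\delta b_\delta|_{\delta=0}=e^{s/\e}\sigma$ and $\chi_1=\chi'+\chi/\e$. Differentiating (\ref{bd}) yields $\sigma(0)=0$ and
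\[
\e\sigma'+2\sigma=\chi Bz+\chi_1(\e F-b)+\e\chi\left(DF-(DB+B^2)z\right).
\]
Using (\ref{adj}), and then $d\cdot z-q\cdot b=|d|^2+m\cdot b$, we find
\begin{align*}
j_1'(0)&=E\int_0^T\Big(\chi'|d|^2+2\chi\,d\cdot Bz-2\chi_1\,d\cdot z-2d\cdot\sigma\Big)ds\\
&=E\int_0^T\Big(\chi'|d|^2-2\chi_1\left(|d|^2+m\cdot b+\e\,q\cdot F\right)+\chi r\Big)ds .
\end{align*}
The three derivatives add up to $\Lambda(\chi)$.
\end{proof}

\section{Solution to the variational problem}

We measure the distance between the data at the screen and those of $\psi^*$ by
\[
\Eo=I(\rho_0|u^*(\cdot,0))+\int|v_0-v^*(\cdot,0)|^2\rho_0\,dx .
\]
It vanishes when $\psi^*(\cdot,0)=\sqrt{\rho_0}\,e^{iS_0}$ and $v_0=\nabla S_0$.

\begin{theorem}\label{main}
There are $C,\e_0>0$, depending only on $T$, $\psi_r$, $\psi^*$ and the second moment of $\rho_0$, such that the following holds for $\e<\e_0$ and every minimizer of $J_\e$.
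\begin{enumerate}
\item[(i)] We have
\begin{gather*}
\int_0^T\Big(E|\gamma'-v^*(\gamma,t)|^2+I(\mu_t|u^*(\cdot,t))\Big)dt\le C(\e^2+\Eo),\\
H(P_\e|P^*)\le H(\rho_0|\rho_0^*)+C(\e^2+\Eo).
\end{gather*}
\item[(ii)] Suppose that $\rho_0=\rho_0^*$, that $v_0=v^*(\cdot,0)$, and that $DF$ does not vanish identically on $\R^n\times(0,T)$. Then
\[
C^{-1}\e^2\le H(P_\e|P^*)\le C\e^2 .
\]
\end{enumerate}
\end{theorem}

In the proof, $C$ and the constants in $O(\cdot)$ do not depend on $\e$ or on the minimizer. Put
\[
N=|b|^2+|d|^2+|q|^2+\e^2\jb{\gamma}^2 .
\]
Then $|z|^2+|r|+|\mathcal B|+\e|\mathcal A|\le CN$. We first estimate a layer of width $\e$ behind the screen.

\begin{lemma}\label{layer}
For small $\e$, $\ \e^{-1}\int_0^Te^{-t/\e}(W+EN)\,dt\le C(\e^2+\Eo)$.
\end{lemma}

\begin{proof}
Write $\|y\|^2=\e^{-1}\int_0^Te^{-t/\e}E|y|^2dt$ and $\overline W=\e^{-1}\int_0^Te^{-t/\e}W\,dt$. Young's convolution inequality gives $\|\int_0^ty\|\le2\e\|y\|$ and $\|q\|\le\|d\|$.

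Let $Y(t)=\gamma(t)-X_{t,0}(\gamma(0))$. By Gronwall's lemma $|Y(t)|\le C\int_0^t|z|$, so
\[
\|Y\|\le C\e\|z\|,\qquad \|\jb{\gamma}\|\le C(1+\e\|z\|).
\]
Integrating the equation for $b$ in (\ref{b}), we get $\|b\|\le\Eo^{1/2}+2\|d\|+C\e(1+\|z\|)$. Since $z=b+d$, for small $\e$ it follows that
\begin{equation}\label{zb}
\|z\|+\|b\|\le C\left(\|d\|+\e+\Eo^{1/2}\right).
\end{equation}

Now take as a competitor the law of $t\mapsto X_{t,0}(\gamma(0))$. For this flow $z=0$, so $b'=-b/\e+F$ and $|d|=|b|\le|b(0)|+C\e\jb{\gamma(0)}$. By (\ref{transp}), its $W$ is at most $C\Eo$. Moreover,
\[
|\Phi(\gamma(t),t)-\Phi(X_{t,0}(\gamma(0)),t)|\le C(\jb{\gamma(0)}+|Y|)\,|Y| .
\]
The minimality of $\pi$ therefore implies
\[
\|d\|^2+\overline W\le C(\e^2+\Eo)+C\e\|z\|+C\e^2\|z\|^2 .
\]
Inserting (\ref{zb}) and absorbing the terms in $\|d\|$ gives $\|d\|^2+\overline W\le C(\e^2+\Eo)$. The remaining terms of $N$ are controlled by the bounds above.
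\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\omega=e^{-Kt}$, where $K$ will be fixed below and $\e<1/K$. Lemma \ref{opt} applies to $\chi=\omega-e^{-t/\e}$. By the linearity of $\Lambda$ and Lemma \ref{layer},
\begin{equation}\label{low}
\Lambda(\omega)\ge\Lambda(e^{-t/\e})\ge-C(\e^2+\Eo).
\end{equation}

To bound $\Lambda(\omega)$ from above, we write $\mathcal A$ as a time derivative, a dissipation and an error. Let $G_0=\frac12|b|^2-q\cdot b-\frac12|q|^2$. The equations $b'=d/\e+F-Bz$ and $q'=(2q-d)/\e$ give
\[
G_0'=\tfrac2\e\left(m\cdot b-|q|^2\right)+(b-q)\cdot(F-Bz).
\]
Consequently,
\[
\mathcal A=-G_0'-\tfrac2\e\left(|d|^2+|q|^2\right)-F\cdot(d+3q)+O(N).
\]
The same two equations show that
\begin{equation}\label{tilde}
\tilde d:=d+\e F=\e(b'+Bz),\qquad \tilde q:=q+\tfrac\e2F=\tfrac\e2(b'+q'+Bz).
\end{equation}
When we substitute these variables, the terms in $\e|F|^2$ cancel:
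\[
\tfrac2\e\left(|d|^2+|q|^2\right)+F\cdot(d+3q)=\tfrac2\e\left(|\tilde d|^2+|\tilde q|^2\right)-F\cdot(3\tilde d-\tilde q).
\]
By (\ref{tilde}), $3\tilde d-\tilde q=\frac\e2(5b-q)'+\frac52\e Bz$. The derivative of $F$ along the path is $DF+\nabla F\,z=O(\jb{\gamma}+|z|)$. Hence
\begin{equation}\label{key}
\mathcal A=-G'-\tfrac2\e\left(|\tilde d|^2+|\tilde q|^2\right)+O(N),\qquad G=G_0-\tfrac\e2F\cdot(5b-q).
\end{equation}

Completing squares, and using $q(T)=0$ for the second inequality, we obtain
\begin{gather*}
G(0)\le C\left(|b(0)|^2+\e^2\jb{\gamma(0)}^2\right),\qquad G(T)\ge-C\e^2\jb{\gamma(T)}^2,\\
G+\mathcal B\ge\tfrac14|b|^2-C\left(|\tilde d|^2+|\tilde q|^2+\e^2\jb{\gamma}^2\right).
\end{gather*}
Also $N\le C(|b|^2+|\tilde d|^2+|\tilde q|^2+\e^2\jb{\gamma}^2)$. Insert (\ref{key}) in $\Lambda(\omega)$, integrate $\omega G'$ by parts, and use (\ref{low}). With $C$ independent of $K$, the result is
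\begin{multline*}
\int_0^T\omega\Big[(K-2L)W+\left(\tfrac K4-C\right)E|b|^2+\left(\tfrac2\e-C(K+1)\right)E\big(|\tilde d|^2+|\tilde q|^2\big)\Big]dt\\
\le C\Eo+C(K+1)\,\e^2\sup_tE\jb{\gamma(t)}^2 .
\end{multline*}
Choose first $K$ and then $\e_0$ so that the three coefficients are at least $1$. Then
\[
\int_0^T(W+EN)\,dt\le C\Eo+C\e^2\sup_tE\jb{\gamma(t)}^2 .
\]
By Gronwall's lemma, $\sup_tE\jb{\gamma(t)}^2\le C(1+E\int_0^T|z|^2dt)$. The last integral is finite and $|z|^2\le CN$, so for small $\e$ it can be absorbed on the left. Thus
\begin{equation}\label{est}
\int_0^T(W+EN)\,dt\le C(\e^2+\Eo).
\end{equation}
This proves the first inequality of (i). The second follows from (\ref{gir}), because $\int|v-v^*|^2d\mu_t\le E|z|^2$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Here $\Eo=0$, so $H:=H(P_\e|P^*)\le C\e^2$. By (\ref{est}), the processes $b,d,q,z$ and $u-u^*$ are $O(\e)$ in $L^2(\pi\otimes dt)$. For a process $y$ and a test field $\xi\in C_c^\infty(\R^n\times(0,T);\R^n)$, put
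\[
[y,\xi]=E\int_0^Ty(t)\cdot\xi(\gamma(t),t)\,dt .
\]
We write $\approx$ for equality up to $O(\sqrt H+\e^2)$, with a constant that may depend on $\xi$.

We have $[u-u^*,\xi]=\iint(-\frac12\dv\xi-u^*\cdot\xi)\,d\mu_t\,dt$. The integrand is bounded and has mean zero under $\rho^*_t$, so Pinsker's inequality gives $[u-u^*,\xi]\approx0$. By (\ref{gir}), $[v-v^*+u-u^*,\xi]\approx0$. Hence $[z,\xi]=[v-v^*,\xi]\approx0$.

For $y=b$ or $y=q$, integration by parts gives $[y',\xi]=-[y,D\xi]+O(\e^2)$, which is $O(\e)$. It then follows from (\ref{tilde}) that $[\tilde d,\xi]\approx0$ and $[\tilde q,\xi]\approx0$.

Now vary the paths by $\gamma\mapsto\gamma+\delta e^{t/\e}\eta$, where $\eta=\xi(\gamma,t)$ and $\delta$ has either sign. By (\ref{pred}), the variation of $p$ is $e^{t/\e}\sigma$, with $\sigma(0)=0$ and $\e\sigma'+2\sigma=\eta'+\eta/\e+\e\nabla A\,\eta$. By (\ref{adj}), the first variation of $E\int e^{-t/\e}|d|^2dt$ is
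\[
2E\int_0^T\Big(m\cdot(\eta'+\eta/\e)-\e\,q\cdot\nabla A\,\eta\Big)dt\approx[2m/\e,\xi]+2[m,D\xi].
\]
The first variation of the term containing $\Phi$ in (\ref{b}) is $[F,\xi]$.

Under a diffeomorphism $Z$, the osmotic velocity at the image point becomes $(\nabla Z)^{-\top}(u-\frac12\nabla\log\det\nabla Z)$. So the first variation of $\int e^{-t/\e}W\,dt$ is
\[
-E\int_0^T(u-u^*)\cdot\nabla\xi\,(u-u^*)\,dt-\big[u-u^*,\ \nabla\xi^{\top}u^*+\tfrac12\nabla\dv\xi+(\xi\cdot\nabla)u^*\big]\approx0 .
\]
The three variations add up to zero. Since $2m/\e+F=(b-q)'+Bz$, we conclude that $[2m-b+q,D\xi]\approx0$. But
\[
2m-b+q=3\tilde d-\tilde q-z-\tfrac52\e F ,
\]
and $D\xi$ is again a test field. Therefore $\e\,|[F,D\xi]|\le C(\sqrt H+\e^2)$.

By (i) and Pinsker's inequality, $[F,D\xi]$ differs by $O(\e)$ from
\[
\iint F\cdot D\xi\;\rho^*\,dx\,dt=-\iint DF\cdot\xi\;\rho^*\,dx\,dt .
\]
By hypothesis we can choose $\xi$ so that this number is not zero. Then $\sqrt H\ge\e/C$ for small $\e$.
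\end{proof}

\begin{corollary}\label{slit}
Let the reference be the one-slit process (\ref{one}). Let $P^*$ be the Nelson process of (\ref{two}), and take $\rho_0=|\psi^*(\cdot,0)|^2$ and $v_0(x)=\kappa x$. For every $T>0$ there is $C$ such that, for small $\e$, every minimizer of $J_\e$ satisfies
\[
C^{-1}\e^2\le H(P_\e|P^*)\le C\e^2,\qquad \sup_{0\le t\le T}\big\|\mu_t-|\psi^*(\cdot,t)|^2\big\|_{\rm TV}\le C\e .
\]
In particular, for $v_0=0$ the limit is Nelson's two-slit process.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Pinsker's inequality, it suffices to show that $DF\not\equiv0$. We have $F=A-Dv^*$, where $A=k_r(t)^2x$ and $k_r=\lambda_r/(\lambda_r^2+(t+T_0)^2)$.

As $x\to+\infty$, the field $v^*$ and its derivatives approach exponentially those of the single Gaussian packet issued from the slit at $a$. Hence $DF$ approaches the function $D_gF_g$ computed from that packet, which is affine in $x$. If $DF\equiv0$, this affine function vanishes identically.

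The centre $a(1+\kappa t)$ of the packet is an integral curve of its current velocity and has no acceleration. Along it, $F_g=k_r(t)^2a(1+\kappa t)$. This rational function of $t$ is not constant, so $D_gF_g\not\equiv0$.
\end{proof}

\begin{remark}
The density imposed in \cite{P} is the average of the two one-slit densities, namely $\rho_0=(\pi\lambda)^{-1/2}e^{-(x^2+a^2)/\lambda}\cosh(2ax/\lambda)$. Theorem \ref{main}(i) covers it as well. Take $\kappa=0$ and $v_0=0$. Then $\rho_0/\rho_0^*\le1+e^{-a^2/\lambda}$, and the inequality $|\tanh2y-\tanh y|\le1/\cosh2y$ gives $\Eo\le\frac12a^2\lambda^{-2}e^{-a^2/\lambda}$. Hence
\[
H(P_\e|P^*)\le e^{-a^2/\lambda}+C\left(\e^2+a^2\lambda^{-2}e^{-a^2/\lambda}\right).
\]
The constant $C$ depends on $a$, $\lambda$ and $T$, and we do not claim any uniformity in them.
\end{remark}

\begin{remark}
The argument of Section 3 also shows that a superposition of finitely many Gaussian slits of equal width is regular up to its first node. Furthermore, the proofs of Proposition \ref{exist} and Theorem \ref{main} apply on a flat torus, with $\jb{x}$ replaced by $1$ and $Y$ computed from lifted paths. There every smooth solution without zeros is regular, so the theorem covers all smooth potentials and all smooth positive densities at the screen, as long as neither $\psi_r$ nor $\psi^*$ develops a node.
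\end{remark}

\section{Conclusion}

The two-slit process is the limit of the solutions of a convex minimum problem, whose only data are the one-slit process and the density and velocity at the screen. The convergence holds for all minimizers and for the whole law of the diffusion, on any finite time interval. The competitors obey neither a Newton law nor a gradient condition, and both appear in the limit. With $v_0=v_r(\cdot,0)$, the limit is the evolution of $\sqrt{\rho_0}\,\psi_r/|\psi_r|$ whenever that evolution is regular. This is the collapse rule of \cite{P1,P2}.

The principle is asymptotic: Theorem \ref{main}(ii) shows that the minimizers differ from the two-slit process for every small $\e>0$. We have not proved that they are unique for fixed $\e$. Our results also do not identify the limit after a node has formed, where the Madelung and Schr\"odinger equations cease to be equivalent \cite{W}.

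\end{document}
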